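# Inference on analytic regressions under minimal identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression functions that are analytic in the explanatory variables and the parameters, both ranging over compact sets, are studied under arbitrary fixed designs. The expected sum of squared errors of the least-squares fitted values is shown to be at most a constant times the noise level. The constant does not depend on the sample size, the design or the true parameter. Consequently, the divergence condition that Wu (1981) found necessary for consistent estimation is also sufficient for weak consistency of least squares, however unequal the rates of convergence. The same condition yields a chi-squared limit for the likelihood ratio statistic, outside a set of parameters of vanishing measure. For strong consistency the sharp threshold is $\log\log n$. Analyticity cannot be weakened to infinite differentiability. The results rest on a generic theorem which gives every analytic model an analogue of the hat matrix, with bounded trace.

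## 1. Introduction

Consistency in linear regression with a fixed design is well understood. Least squares converges if and only if the smallest eigenvalue of the regressors' moment matrix diverges, whatever the behaviour of the other eigenvalues (see Lai, Robbins and Wei [9]). The weak form of this result has a simple source. The squared error of the fitted values is a quadratic form in the errors, and its matrix has trace at most the number of parameters.

Now let
$$y_i=w_if(x_i;\theta_0)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
where $f$, the design points $x_i$ and the scalars $w_i$ are known, and $\theta_0\in\Theta$ is unknown. The counterpart of the eigenvalue condition is
$$D_n(\theta,\theta_0)=\sum_{i=1}^nw_i^2\{f(x_i;\theta)-f(x_i;\theta_0)\}^2\to\infty\quad\text{for all }\theta\in\Theta\setminus\{\theta_0\}.\tag{1.2}$$
Wu [20] proved that (1.2) is necessary for the existence of a consistent estimate, and sufficient for the nonlinear least-squares estimate (NLSE) when $\Theta$ is finite. This left the question of when it suffices for a continuum of parameters.

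The standard answers ask for more. Jennrich [6] required $D_n/n$ to converge. For compact $\Theta$, Wu added a growth condition that limits the disparity between fast and slow directions. Lai [8], Skouras [16], van de Geer [18] and Pollard and Radchenko [13] gave other growth or entropy conditions, to be checked for the design at hand. Robinson [15] observed that Wu's growth condition excludes even simple sums of power laws. He proposed a generic consistency theorem for mixed rates, and verified its conditions for power law trends on a lattice.

Three other contributions are close to ours. When the $x_i$ take finitely many values, Pronzato [14] obtained weak consistency from divergence of $D_n$, and strong consistency from divergence faster than $\log\log n$. For analytic models, Watanabe [19] obtained parametric rates by resolution of singularities. His observations are independent and identically distributed (i.i.d.) with a fixed law, so designs that degenerate as $n$ grows are not covered. Finally, Proposition 3.1 of Jacob [5] asserts strong consistency from (1.2), a Lipschitz condition and a variance condition. Section 3 shows that this assertion cannot hold as stated.

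We prove that (1.2) is necessary and sufficient for weak consistency throughout the class of analytic regressions on compact sets. The reason is that the linear argument survives. The squared error of the fit is dominated by a quadratic form whose trace is bounded over all designs.

Section 2 gives the main results. Section 3 shows their sharpness and treats power law trends, and Section 4 contains further comments. The generic theorem is in Appendix A. The other theorems are proved in Appendix B, using propositions in Appendix C and lemmas in Appendix D.

## 2. Estimation of analytic regression model

Let $y$, $\varepsilon$ and $F_n(\theta)$ be the $n\times1$ vectors with elements $y_i$, $\varepsilon_i$ and $w_if(x_i;\theta)$. The NLSE $\hat\theta$ is any measurable minimizer over $\Theta$ of $Q_n(\theta)=\|y-F_n(\theta)\|^2$, where $\|\cdot\|$ is the Euclidean norm. We write $T\ge0$ for a symmetric non-negative definite matrix, and $K$ for a generic finite constant.

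**Assumption 1.** The sets $X\subset\mathbb R^d$ and $\Theta\subset\mathbb R^p$ are compact, and $f$ is real analytic on an open neighbourhood of $X\times\Theta$. The $x_i\in X$ and $w_i\in\mathbb R$ are nonstochastic.

The design points may cluster in any manner, the Jacobian may be singular, and $\theta_0$ may be on the boundary. The $w_i$ accommodate trends. A mean $z_i'f(x_i;\theta)$, with vector-valued $f$ and unbounded $z_i$, is covered by taking $w_i=\|z_i\|$ and appending the direction of $z_i$ to $x_i$.

**Assumption 2.** $E(v'\varepsilon)^2\le\sigma^2\|v\|^2$ for all $n$ and all $v\in\mathbb R^n$.

This permits heteroscedasticity. It also permits the absolutely summable temporal or spatial autocovariances of [15].

**Theorem 1.** *Under Assumption 1 there is $\kappa<\infty$, depending only on $f$, $X$ and $\Theta$, with the following property. For every $n$ and every design there is a nonstochastic $T_n\ge0$ with $\operatorname{tr}T_n\le\kappa$ such that, for all $\theta_0\in\Theta$ and all values of $\varepsilon$,*
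$$D_n(\hat\theta,\theta_0)\le4\,\varepsilon'T_n\varepsilon .\tag{2.1}$$
*If Assumption 2 also holds, then $E\,D_n(\hat\theta,\theta_0)\le4\kappa\sigma^2$.*

No identification condition is involved in Theorem 1. Adding (1.2) gives consistency.

**Theorem 2.** *Under Assumptions 1 and 2, (1.2) implies $\hat\theta\to_p\theta_0$. Suppose also that the $\varepsilon_i$ are i.i.d., with a positive, absolutely continuous density of finite Fisher information. Then the following are equivalent:*

*(a) (1.2) holds at every $\theta_0\in\Theta$;*

*(b) the NLSE is weakly consistent at every $\theta_0$;*

*(c) some estimate is weakly consistent at every $\theta_0$;*

*(d) some estimate is strongly consistent at every $\theta_0$.*

Theorem 1 also determines rates. For a continuous scalar function $\gamma$, such as an element of $\theta$, put
$$\omega_n(t)=\max\{|\gamma(\theta)-\gamma(\theta_0)|:D_n(\theta,\theta_0)\le t^2\sigma^2\}.$$
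Then $P\{|\gamma(\hat\theta)-\gamma(\theta_0)|>\omega_n(t)\}\le4\kappa/t^2$. Conversely, let the errors be i.i.d. $N(0,\sigma^2)$. By the Neyman–Pearson lemma, any estimate of $\gamma$ errs by at least $\omega_n(t)/2$ with probability at least $P\{N(0,1)>t/2\}$, either at $\theta_0$ or at the maximizing $\theta$. In this sense the NLSE attains the best rate for all elements at once.

For almost sure behaviour, define
$$m_n(\eta)=\inf\{D_n(\theta,\theta_0):\theta\in\Theta,\ \|\theta-\theta_0\|\ge\eta\}.$$

**Assumption 3.** The $w_i$ are bounded. The $\varepsilon_i$ are independent with zero mean, and $\sup_iE|\varepsilon_i|^q<\infty$ for some $q>2$.

**Theorem 3.** *Under Assumptions 1 and 3, $D_n(\hat\theta,\theta_0)=O(\log\log n)$ almost surely. Hence $\hat\theta\to\theta_0$ almost surely if $m_n(\eta)/\log\log n\to\infty$ for all $\eta>0$.*

We turn to inference. Let $J_n(\theta)=\partial F_n(\theta)/\partial\theta'$, and let $M_n(\theta)=J_n(\theta)'J_n(\theta)$ have eigenvalues $\lambda_{n1}(\theta)\ge\dots\ge\lambda_{np}(\theta)$. An omitted argument is $\theta_0$, and $P_n=J_nM_n^{-1}J_n'$.

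**Theorem 4.** *Let Assumptions 1 and 2 hold, and let (1.2) hold at every $\theta_0\in\Theta$. There are sets $\Theta_n\subset\operatorname{int}\Theta$, with the Lebesgue measure of $\operatorname{int}\Theta\setminus\Theta_n$ tending to zero, such that uniformly in $\theta_0\in\Theta_n$ we have $\lambda_{np}\to\infty$ and*
$$\|F_n(\hat\theta)-F_n(\theta_0)-P_n\varepsilon\|=o_p(1),\qquad Q_n(\theta_0)-Q_n(\hat\theta)=\varepsilon'P_n\varepsilon+o_p(1),\tag{2.2}$$
$$\hat\theta-\theta_0=M_n^{-1}J_n'\varepsilon+o_p(\lambda_{np}^{-1/2}).\tag{2.3}$$
*If also the $w_i$ are bounded and the $\varepsilon_i$ are i.i.d. with zero mean and positive variance, then, with the same uniformity,*
$$n\{Q_n(\theta_0)-Q_n(\hat\theta)\}/Q_n(\hat\theta)\to_d\chi^2_p.\tag{2.4}$$
*The conclusions also hold at any fixed interior $\theta_0$ such that $\lambda_{nk}(\theta)\le K\lambda_{nk}(\theta_0)$ for all $k$, all large $n$ and all $\theta$ in a neighbourhood of $\theta_0$.*

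The ratio $\lambda_{n1}/\lambda_{np}$ is unrestricted, and no normalized version of $M_n$ is assumed to converge. Some exceptional points are unavoidable, as $f=\theta^3$ at $\theta_0=0$ shows.

## 3. Counterexamples and power law trends

**Theorem 5.** *Let $w_i=1$, and let the $\varepsilon_i$ be i.i.d. $N(0,1)$.*

*(i) Take $X=[0,1]$, $\Theta=[-1,1]$ and the $C^\infty$ function $f(x;\theta)=e^{-1/x}\sin(\theta/x)$, with $f(0;\theta)=0$. For $k=1,2,\dots$ in turn, take $\lceil e^{2k}/k\rceil$ observations at $x=1/k$. Then (1.2) holds at every $\theta_0$, but no estimate is weakly consistent at every $\theta_0\in[0,1)$.*

*(ii) Take $\Theta=[-1,1]^2$ and three design points, with means $\theta_1$, $\theta_1\theta_2$ and $\theta_2$. Use the first two alternately. Use the third $d_n$ times among the first $n$ observations, where $d_n\to\infty$ and $d_n/\log\log n\to c\in[0,\infty)$. Then Assumptions 1–3 hold and $m_n(\eta)\ge\eta^2d_n$ for large $n$. At $\theta_0=0$, however, $\limsup\|\hat\theta\|>0$ almost surely.*

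Part (i) shows that analyticity cannot be replaced by infinite differentiability. On substituting $1/x$ for $x$, it also shows that compactness of $X$ cannot be dropped. Each mean in this example is Lipschitz in $\theta$ and the first is strictly monotone, so the hypotheses of Proposition 3.1 of [5] hold (see Proposition 5.2 there). In part (ii), $c$ is arbitrarily large, so the threshold in Theorem 3 is sharp.

Power law trends have unbounded designs, but they reduce locally to Assumption 1. Consider
$$y_i=\sum_{j=1}^m\beta_j\prod_{k=1}^du_{ik}^{\theta_{jk}}+\varepsilon_i,\qquad u_i\in[1,L]^d,\quad L\ge3.\tag{3.1}$$
Here $p$ of the exponents are unknown and range over a compact set $\Theta$, the others are known, and $\beta\in\mathbb R^m$ is unrestricted. This contains the model of [15]. It also allows interactions, arbitrary sites, coincident exponents and zero coefficients.

The infimum of the residual sum of squares may not be attained in (3.1), so we take any estimate that comes within $\sigma^2$ of it. Let $\Delta_n$ be the squared distance between the fitted and true mean vectors.

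**Theorem 6.** *Under (3.1) and Assumption 2, $E\Delta_n\le K\sigma^2(\log L)^p$. If $\varepsilon$ is Gaussian with zero mean, $E\Delta_n\le K\sigma^2\log\log L$. Here $K$ depends only on $m$, $d$ and $\Theta$. Without Gaussianity, $\Delta_n=O_p(1)$ whenever the exponent estimates have error $O_p(1/\log L)$.*

On a lattice, Theorem 1 of [15] supplies the last hypothesis under the conditions stated there.

## 4. Final comments

1. The model need not be correct. Let $y=\mu+\varepsilon$ for an arbitrary $\mu$, and put $a=\|F_n(\hat\theta)-\mu\|$ and $b=\min_\theta\|F_n(\theta)-\mu\|$. Then (B.1) below gives $a^2\le b^2+2(a+b)(\varepsilon'T_n\varepsilon)^{1/2}$, and so $a\le b+2(\varepsilon'T_n\varepsilon)^{1/2}$.

2. Other extremum estimates are covered. Let the $y_i$ be independent, from a nondegenerate exponential family with natural parameters $f(x_i;\theta_0)$, where $f(X\times\Theta)$ is interior to the natural parameter space. With $w_i=1$ and $\varepsilon=y-Ey$, the log likelihood ratio is at most $\varepsilon'\{F_n(\theta)-F_n(\theta_0)\}-D_n(\theta,\theta_0)/K$. By (B.1), the maximum likelihood estimate has $ED_n\le K$, and is consistent under (1.2).

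3. Under long memory, (2.1) is unchanged. The risk bound holds with $\sigma^2$ replaced by the largest eigenvalue of $E\varepsilon\varepsilon'$.

4. Our proof gives no numerical value for $\kappa$. We have not shown that the exceptional sets in Theorem 4 can be replaced by one null set. Sequentially chosen designs are not covered, and for these (1.2) can be insufficient even in linear models (Lai and Wei [10]).

## Appendix A: Generic hat matrix theorem

The notation here is independent of the rest of the paper. The proof uses only Lemmas 1 and 2.

**Theorem A.** *Let $X\subset\mathbb R^d$ and $\Theta\subset\mathbb R^p$ be compact, and let $g$ be real analytic near $X\times\Theta$. There is $\kappa<\infty$ with the following property. For all $n$, all $x_1,\dots,x_n\in X$ and all $a\in\mathbb R^n$, there is $T\ge0$ with $\operatorname{tr}T\le\kappa$ such that $G(\theta)=(a_ig(x_i,\theta))_{i\le n}$ satisfies*
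$$\{v'G(\theta)\}^2\le\|G(\theta)\|^2\,v'Tv,\qquad v\in\mathbb R^n,\ \theta\in\Theta.\tag{A.1}$$

*Proof.* We prove a stronger local statement by induction. Write $\mathbb R\{\cdot\}$ for the ring of power series convergent near the origin. Fix $\pi\in(0,\infty)^p$ with rationally independent elements. The *leading exponent* of a nonzero series in $\mathbb R\{\theta\}$ is the $\alpha\in\mathbb Z_+^p$ that minimizes $\pi'\alpha$ over its monomials $\theta^\alpha$.

A *system* is a possibly empty list $\phi=(\phi_1,\dots,\phi_r)$ in $\mathbb R\{u,\theta\}$ with every $\phi_l(0,\cdot)\ne0$. Let $\nu_l$ be the leading exponent of $\phi_l(0,\cdot)$, and put
$$\mathcal E(\phi)=\bigcup_l(\nu_l+\mathbb Z_+^p).$$

Let $g\in\mathbb R\{u,x,\theta\}$. The dimensions of $u$ and $x$ are arbitrary, and only $p$ is fixed. Call $(\phi,g)$ *controlled* if there are $\delta>0$ and $K$ as follows. Whenever $n\ge1$, $\|u\|\le\delta$, $\|x_i\|\le\delta$ and $\|a\|\le1$, there is $T\ge0$ with $\operatorname{tr}T\le K$ such that $G(\theta)=(a_ig(u,x_i,\theta))_{i\le n}$ satisfies
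$$\{v'G(\theta)\}^2\le\{\|G(\theta)\|^2+\|\phi(u,\theta)\|^2\}\,v'Tv,\qquad v\in\mathbb R^n,\ \|\theta\|\le\delta.\tag{A.2}$$

We claim that every pair is controlled. By Dickson's lemma, there is no infinite strictly increasing chain of sets $\mathcal E(\phi)$. If the claim fails, we may therefore choose an uncontrolled pair $(\phi,g)$ with $\mathcal E(\phi)$ maximal among uncontrolled pairs.

*Step 1: enlarging the system.* Let $\psi\in\mathbb R\{u,x,\theta\}$, with $x$ of any dimension. Suppose that $\psi(0,0,\cdot)$ is nonzero, with leading exponent outside $\mathcal E(\phi)$. We show that $(\phi,\psi)$ is controlled.

Replace $u$ by $(u,\xi)$, and append $\psi(u,\xi,\theta)$ to $\phi$. This gives a system $\tilde\phi$ with $\mathcal E(\tilde\phi)\supsetneq\mathcal E(\phi)$. By maximality, $(\tilde\phi,\psi)$ is controlled.

Let $\|a\|=1$ and $\Psi=(a_i\psi(u,x_i,\theta))_{i\le n}$. Halve the $\delta$ of the enlarged pair and take $\xi=x_j$. For each $j\le n$ we obtain $T_j$, not depending on $\theta$, with $\operatorname{tr}T_j\le K$ and
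$$|v'\Psi|\le\{\|\Psi\|^2+\|\phi\|^2+\psi(u,x_j,\theta)^2\}^{1/2}(v'T_jv)^{1/2}.$$
Multiply by $a_j^2$, sum over $j$ and apply the Cauchy–Schwarz inequality. Since $\sum_ja_j^2\psi(u,x_j,\theta)^2=\|\Psi\|^2$,
$$(v'\Psi)^2\le(2\|\Psi\|^2+\|\phi\|^2)\,v'\Big(\sum_ja_j^2T_j\Big)v.$$
This gives (A.2) with $T=2\sum_ja_j^2T_j$. For $0<\|a\|<1$, apply the result to $a/\|a\|$ and multiply by $\|a\|^2$. The case $a=0$ is trivial.

*Step 2: the remainder.* By Lemma 1,
$$g=\sum_{l=1}^rq_l\phi_l+\sum_{k=1}^mc_k(u,x)\psi_k(u,x,\theta).$$
Correspondingly $G=\sum_l\phi_lH_l+S$, where $H_l=(a_iq_l(u,x_i,\theta))_{i\le n}$. If $m=0$ then $S=0$. Otherwise, after rescaling the $c_k$ and $\psi_k$, we may suppose that $c=(c_1,\dots,c_m)'$ has norm at most 1 near the origin.

For each unit vector $s^*\in\mathbb R^m$, Lemma 1 shows that Step 1 applies to $\sum_k(s_k^*+s_k)\psi_k$, with $(x,s)$ in place of $x$. Finitely many of the resulting neighbourhoods of points $s^*$, say $N$, cover the unit sphere. Take $\delta$ small enough for all of them.

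Write $c(u,x_i)=\rho_is_i$ with $0\le\rho_i\le1$ and $\|s_i\|=1$. Assign each $i$ to one neighbourhood containing $s_i$. This splits $S$ and $v$ into subvectors $S^{(j)}$ and $v^{(j)}$. Step 1 applies to each $S^{(j)}$, with weights $a_i\rho_i$, and gives a matrix $T^{(j)}$. Let $T_S$ be block diagonal with these blocks. Then $\operatorname{tr}T_S\le K$ and
$$|v'S|\le\sum_j(\|S^{(j)}\|^2+\|\phi\|^2)^{1/2}(v^{(j)\prime}T^{(j)}v^{(j)})^{1/2}\le(\|S\|^2+N\|\phi\|^2)^{1/2}(v'T_Sv)^{1/2}.$$

*Step 3: the quotients.* Because $\|a\|\le1$, each $H_l$ has norm at most $K$ on a fixed complex polydisc in $\theta$. For small $\delta$, Lemma 2 gives $T_H$ with $\operatorname{tr}T_H\le K$ and $\sum_l(v'H_l)^2\le v'T_Hv$. Also $\|S\|\le\|G\|+K\|\phi\|$. Hence
$$|v'G|\le\|\phi\|(v'T_Hv)^{1/2}+K(\|G\|^2+\|\phi\|^2)^{1/2}(v'T_Sv)^{1/2}.$$
Thus (A.2) holds with $T=K(T_H+T_S)$. This contradicts the choice of $(\phi,g)$ and proves the claim.

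*Step 4: patching.* For the empty system, (A.2) is homogeneous in $a$. It therefore gives (A.1) near each point of $X\times\Theta$. Fix $\theta^*\in\Theta$ and cover $X$ by finitely many of the corresponding neighbourhoods. Splitting the observations and forming a block diagonal matrix, as in Step 2, gives (A.1) for all designs and all $\theta$ near $\theta^*$. Finally, cover $\Theta$ by finitely many such neighbourhoods and add their matrices. ∎

When $g$ is linear in $\theta$, the usual hat matrix serves as $T$. In general, taking coordinate vectors for $v$ gives $\sum_i\sup_\theta G_i(\theta)^2/\|G(\theta)\|^2\le\kappa$, where $0/0=0$. Thus the total sensitivity of Langberg and Schulman [11] is bounded for the squares of any compact analytic family.

## Appendix B: Definitions and proofs of theorems

There is a complex neighbourhood $\mathcal U$ of $\Theta$ on which all the $f(x;\cdot)$, $x\in X$, are holomorphic and uniformly bounded. For a multi-index, put $|\alpha|=\sum_j\alpha_j$.

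For Theorem 3, let $g_i(\theta)=w_i\{f(x_i;\theta)-f(x_i;\theta_0)\}$. Cover $\Theta$ by finitely many cubes of half-side $\rho$ whose concentric polydiscs of radius $4\rho$ lie in $\mathcal U$. Let $C$ be the part of $\Theta$ in one such cube, with centre $\theta^*$. Taylor expansion in the monomials $e_\alpha(\theta)=\{(\theta-\theta^*)/(2\rho)\}^\alpha$ gives vectors $v_i$ and $e(\theta)$ in $\ell^2(\mathbb Z_+^p)$ with
$$g_i(\theta)=v_i'e(\theta),\qquad|v_{i\alpha}|\le K2^{-|\alpha|},\qquad1\le\|e(\theta)\|\le K,\qquad\theta\in C.$$
For a real sequence $b$, put $V_n(b)=I+\sum_{i\le n}b_i^2v_iv_i'$. Write $V_n$ when all $b_i=1$.

For Theorem 4, let $\Lambda_kJ$ be the vector of $k\times k$ minors of a matrix $J$. Call $\theta_0$ *$(B,n)$-regular* if the closed polydisc of radius $1/B$ about it lies in $\mathcal U$, its real points lie in $\Theta$, and throughout it
$$\|\Lambda_kJ_n(\theta)\|\le B\|\Lambda_kJ_n(\theta_0)\|,\qquad k=1,\dots,p.$$

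**Proof of Theorem 1.** Apply Theorem A to $f(x;\theta)-f(x;\theta_0)$, with parameter $(\theta,\theta_0)\in\Theta^2$. For all $\theta$, $\theta_0$ and $\varepsilon$,
$$[\varepsilon'\{F_n(\theta)-F_n(\theta_0)\}]^2\le D_n(\theta,\theta_0)\,\varepsilon'T_n\varepsilon.\tag{B.1}$$
Since $Q_n(\hat\theta)\le Q_n(\theta_0)$,
$$D_n(\hat\theta,\theta_0)\le2\varepsilon'\{F_n(\hat\theta)-F_n(\theta_0)\}.\tag{B.2}$$
These give (2.1), and Assumption 2 gives $E\varepsilon'T_n\varepsilon\le\sigma^2\operatorname{tr}T_n$. ∎

**Proof of Theorem 2.** For fixed $\eta>0$ and $b$, the compact sets $\{\theta\in\Theta:\|\theta-\theta_0\|\ge\eta,\ D_n(\theta,\theta_0)\le b\}$ decrease in $n$. By (1.2) their intersection is empty, so they are eventually empty. Thus $m_n(\eta)\to\infty$, and
$$P(\|\hat\theta-\theta_0\|\ge\eta)\le4\kappa\sigma^2/m_n(\eta)\to0.\tag{B.3}$$

Under (a), the same argument on $\Theta^2$ shows that $m_n(\eta)\to\infty$ uniformly in $\theta_0$. Choose increasing $n_k$ with $m_{n_k}(1/k)\ge2^k$ for all $\theta_0$. For $n_k\le n<n_{k+1}$, use the NLSE from the first $n_k$ observations. This estimate is strongly consistent, by (B.3) and the Borel–Cantelli lemma.

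So (a) implies (b) and (d), each of which implies (c). Under the stated conditions on the error density, the implication from (c) to (a) is Theorem 1 of Wu [20]. ∎

**Proof of Theorem 3.** Put
$$Z_n(\varepsilon)=\sup_{\theta\in C}\Big|\sum_{i\le n}\varepsilon_ig_i(\theta)\Big|\Big/\{1+D_n(\theta,\theta_0)\}^{1/2}.$$
If $\hat\theta\in C$, then (B.2) gives $D_n(\hat\theta,\theta_0)\le1+4Z_n(\varepsilon)^2$. It therefore suffices to show that $Z_n(\varepsilon)^2=O(\log\log n)$ almost surely, for each $C$.

Let $\varepsilon^*$ be an independent copy of the error sequence. Write $\varepsilon_i-\varepsilon_i^*=r_ib_i$, where $b_i\ge0$ and the $r_i$ are independent random signs, independent of $b$. Since $E\sum b_i^2/i^2<\infty$, we have $\sum_{i\le n}b_i^2=O(n^2)$ almost surely.

Apply Proposition 1 conditionally on $b$, and then Proposition 2. As $e'V_ne\le K(1+D_n)$, we obtain
$$Z_n(\varepsilon-\varepsilon^*)^2=O(\log\log n)\quad\text{almost surely}.\tag{B.4}$$

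Fix a value of $\varepsilon$ for which (B.4) holds for almost all $\varepsilon^*$. Suppose $Z_n(\varepsilon)^2/\log\log n\to\infty$ along a subsequence. By (B.1), $EZ_n(\varepsilon^*)^2\le K$. By Fatou's lemma, $Z_n(\varepsilon^*)$ almost surely has finite lower limit along that subsequence. Since $Z_n(\varepsilon)\le Z_n(\varepsilon-\varepsilon^*)+Z_n(\varepsilon^*)$, this contradicts (B.4). ∎

**Proof of Theorem 4.** Fix $B$, and let $\theta_0=\theta_{0n}$ be any sequence of $(B,n)$-regular points. Use the notation of Proposition 4.

At $s=(0,\dots,0,c)'$ we have $\|H(s)\|\le KA_p$ and $\|\tau(s)\|\ge c/2$. Hence $\lambda_{np}=A_p^2\ge m_n(c/2)/K\to\infty$.

The holomorphic maps $N_k=A_k^{-1}\partial_kH$ are bounded by $K$, and $N_k(0)$ is the $k$th column of $U$. Thus $H(s)=UAs+R(s)$, where
$$R(s)=\sum_kA_ks_k\int_0^1\{N_k(ts)-N_k(0)\}\,dt.$$
Cauchy's inequalities bound the $\partial_jN_k$ on the polydisc of radius $c/2$, so Lemma 2 applies to them. For real $s$ with $\|s\|\le c/4$, it follows that
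$$\|R(s)\|\le K\|s\|\,\|As\|,\qquad|\varepsilon'R(s)|\le Y_n\|s\|\,\|As\|,\tag{B.5}$$
where $Y_n$ does not depend on $s$ and $EY_n^2\le K$.

Put $\zeta=U'\varepsilon$, which is $O_p(1)$. For any random $s$ with $s=o_p(1)$ and $As=O_p(1)$, (B.5) gives
$$Q_n(\theta_0+W\tau(s))-Q_n(\theta_0)=\|As-\zeta\|^2-\|\zeta\|^2+o_p(1).\tag{B.6}$$

By (B.3), with probability tending to one, $\hat\theta=\theta_0+W\tau(\hat s)$ where $\hat s=o_p(1)$. Theorem 1 and (B.5) give $A\hat s=O_p(1)$. So (B.6) applies both to $\hat s$ and to $A^{-1}\zeta$. Because $\hat\theta$ minimizes $Q_n$, we get $A\hat s=\zeta+o_p(1)$.

As $P_n=UU'$, this proves (2.2). As $M_n^{-1}J_n'=WA^{-1}U'$ and $\tau(\hat s)-\hat s=O_p(A_p^{-2})$, it also proves (2.3).

When the $w_i$ are bounded, the diagonal elements of $P_n$ are at most $K/\lambda_{np}\to0$. For i.i.d. errors of variance $\sigma_0^2$, Lindeberg's theorem then gives $\zeta\to_dN(0,\sigma_0^2I_p)$. Also $Q_n(\hat\theta)/n\to_p\sigma_0^2$ by (2.2). This proves (2.4).

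The sequence $\theta_{0n}$ was arbitrary, so the conclusions are uniform over $(B,n)$-regular points for each $B$. They remain so when $B=B_n\to\infty$ sufficiently slowly. Let $\Theta_n$ be the set of $(B_n,n)$-regular points. Proposition 3 now gives both the statement about measure and the last assertion. ∎

**Proof of Theorem 5.** (i) Put $c_k=\lceil e^{2k}/k\rceil e^{-2k}=k^{-1}+O(e^{-2k})$. Splitting the sum at $1/t$ and summing the tail by parts gives
$$\sup_N\Big|\sum_{k\le N}k^{-1}\cos kt\Big|\le\log(1/t)+K,\qquad0<t\le2.\tag{B.7}$$
For $\theta\ne\theta_0$, the quantity $(\sin k\theta-\sin k\theta_0)^2$ is a constant, at least $1/2$, plus a fixed linear combination of terms $\cos kt$ with $0<t\le2$. Hence (1.2) holds.

The next calculation is the second moment argument familiar from Gaussian multiplicative chaos (Kahane [7]). Stop at the end of the $N$th block of observations, and let $L_N=2\int_{1/2}^1(dP_\theta/dP_0)\,d\theta$. By (B.7),
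$$E_0L_N^2=4\int_{1/2}^1\!\int_{1/2}^1\exp\Big(\sum_{k\le N}c_k\sin ks\,\sin kt\Big)ds\,dt\le K\int_{1/2}^1\!\int_{1/2}^1|s-t|^{-1/2}ds\,dt\le K.$$
Suppose an estimate were consistent throughout $[0,1)$, and let $\mathcal A_N$ be the event that it exceeds $1/4$. Then $P_0(\mathcal A_N)\to0$, while $E_0(L_N1_{\mathcal A_N})\to1$ by dominated convergence. This contradicts the Cauchy–Schwarz inequality.

(ii) Only the last assertion needs proof. Consider the first $n$ at which the first two points have each been used $N$ times. Let $\bar y_1,\bar y_2,\bar y_3$ be the three sample means, and put $l_N=\log\log N$.

Almost surely $\bar y_3\to0$. By the law of the iterated logarithm in $\mathbb R^2$ (Strassen [17]), the limit points of $(N/l_N)^{1/2}(\bar y_1,\bar y_2)$ almost surely form the closed disc of radius $\sqrt2$. Take a subsequence converging to $(1,1)$.

Given $\theta_2$, the minimizing $\theta_1$ is $(\bar y_1+\theta_2\bar y_2)/(1+\theta_2^2)$, which is eventually admissible. Apart from a term free of $\theta_2$, the resulting value of $Q_n/l_N$ is
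$$\frac N{l_N}\frac{(\bar y_2-\theta_2\bar y_1)^2}{1+\theta_2^2}+\frac{d_n}{l_N}(\bar y_3-\theta_2)^2\to\frac{(1-\theta_2)^2}{1+\theta_2^2}+c\theta_2^2,$$
uniformly on $[-1,1]$. The limit has derivative $-2$ at zero. So $\hat\theta_2$ stays away from zero along the subsequence. ∎

**Proof of Theorem 6.** Cover $\Theta$ by a grid of $N\le K(\log L)^p$ cubes of half-side $1/\log L$. Consider the cube centred at $\theta^*$. There the difference between a candidate mean and the true mean $\mu_i$ is
$$\sum_{j=0}^mz_{ij}b_j\exp(x_i't_j).$$
Here $x_{ik}=\log u_{ik}/\log L\in[0,1]$. For $j\ge1$, we have $z_{ij}=\prod_ku_{ik}^{\theta^*_{jk}}$, $b_j=\beta_j$ and $t_{jk}=(\theta_{jk}-\theta^*_{jk})\log L\in[-1,1]$. For $j=0$, we have $z_{i0}=\mu_i$, $b_0=-1$ and $t_0=0$.

Absorb $\|z_i\|$ into the weight $a_i$. Normalize $b$ to unit length, which does not affect (A.1). Theorem A then applies, with one function and one pair of compact sets determined by $m$ and $d$. It gives a matrix $T^{(l)}$ of trace at most $\kappa$ for the $l$th cube.

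Put $Z=\max_l\varepsilon'T^{(l)}\varepsilon$. Then $\Delta_n\le2(\Delta_nZ)^{1/2}+\sigma^2$, so $\Delta_n\le4Z+2\sigma^2$. The first bound follows from $EZ\le N\kappa\sigma^2$.

For Gaussian errors, diagonalization gives $E\exp\{\varepsilon'T^{(l)}\varepsilon/(4\kappa\sigma^2)\}\le\sqrt2$. By Jensen's inequality, $EZ\le4\kappa\sigma^2\log(\sqrt2N)$.

Under the last hypothesis, with arbitrarily high probability only a bounded number of nonrandom cubes enter the maximum. ∎

## Appendix C: Propositions

Determinants are used in the first two propositions as in Lai and Wei [10]. The division of time by doubling of a determinant is taken from Abbasi-Yadkori, Pál and Szepesvári [1].

**Proposition 1.** *Let the $r_i$ be independent random signs, and let $b$ be nonstochastic with $\sum_{i\le n}b_i^2=O(n^2)$. Then almost surely*
$$\sup_{\theta\in C}\frac{\{\sum_{i\le n}r_ib_ig_i(\theta)\}^2}{e(\theta)'V_n(b)e(\theta)}=O(\log\log n).$$

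*Proof.* Let $\mathcal N_k=\{n:2^k\le n\det V_n(b)<2^{k+1}\}$. If this finite set is nonempty, let $n_k$ be its largest member. For $n\in\mathcal N_k$, Lemma 3 gives $k\le K\{\log(2+n)\}^{p+1}$. Also $V_{n_k}(b)\le2V_n(b)$, because $V_{n_k}(b)\ge V_n(b)$ and the ratio of their determinants is less than 2.

Apply Theorem A to $(b_ig_i(\theta))_{i\le n_k}$. The columns $h_i$ of $T^{1/2}$ satisfy $\sum\|h_i\|^2\le\kappa$. For $n\in\mathcal N_k$, take $v=(r_1,\dots,r_n,0,\dots,0)'$ in (A.1). This bounds the supremum by $2\|\sum_{i\le n}r_ih_i\|^2$.

Hoeffding's maximal inequality in Hilbert space (Theorem 3.5 of Pinelis [12]) states that
$$P\Big(\max_{n\le n_k}\Big\|\sum_{i\le n}r_ih_i\Big\|\ge t\Big)\le2e^{-t^2/(2\kappa)}.$$
Take $t^2=4\kappa\log k$ and apply the Borel–Cantelli lemma. ∎

**Proposition 2.** *Let the $b_i$ be independent, with $\sup_iE|b_i|^q<\infty$ for some $q>2$. There is an almost surely finite $K^*$ such that $V_n(b)\le K^*V_n$ for all $n$.*

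*Proof.* We may take $q\le4$. Put $\ell_i=v_i'V_i^{-1}v_i$, so that
$$\ell_i=1-\det V_{i-1}/\det V_i\le\log(\det V_i/\det V_{i-1}).$$
Deleting other observations can only increase $\ell_i$. By Lemma 3, any $j$ of the $\ell_i$ therefore sum to at most $K\{\log(2+j)\}^{p+1}$. The $j$th largest is thus at most $K\{\log(2+j)\}^{p+1}/j$, and so $\sum\ell_i^{q/2}<\infty$.

Let $\xi_i=b_i^21(b_i^2\ell_i\le1)$. Both $P(\xi_i\ne b_i^2)$ and $\ell_i^2E\xi_i^2$ are at most $K\ell_i^{q/2}$. Put $S_n=\sum_{i\le n}(\xi_i-E\xi_i)v_iv_i'$, and let $Y_n$ be the squared Hilbert–Schmidt norm of $V_n^{-1/2}S_nV_n^{-1/2}$. Since $V_n^{-1/2}V_{n-1}^{1/2}$ is a contraction,
$$E(Y_n\mid b_1,\dots,b_{n-1})\le Y_{n-1}+K\ell_n^{q/2}.$$
So $Y_n+K\sum_{i>n}\ell_i^{q/2}$ is a non-negative supermartingale, and $\sup_nY_n<\infty$ almost surely.

Now $S_n\le Y_n^{1/2}V_n$ and $E\xi_i\le K$. Almost surely $\xi_i=b_i^2$ for all but finitely many $i$. The result follows. ∎

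**Proposition 3.** *As $B\to\infty$, the measure of the set of interior points of $\Theta$ that are not $(B,n)$-regular tends to zero, uniformly in $n\ge p$. A point satisfying the last condition of Theorem 4 is $(B,n)$-regular for some $B$ and all large $n$.*

*Proof.* An element of $\Lambda_kJ_n(\theta)$ is a product of $k$ weights and an analytic function. The arguments of that function are $\theta$, $k$ design points and an integer labelling the chosen columns. So Lemma 4 applies to $\Lambda_kJ_n$.

Up to a set of arbitrarily small measure, $\operatorname{int}\Theta$ is covered by finitely many cubes as in Lemma 4 whose doubles lie in $\Theta$. Part (ii) of that lemma then gives the first assertion.

For real $\theta$, $\|\Lambda_kJ_n(\theta)\|^2$ is the $k$th elementary symmetric function of the $\lambda_{nj}(\theta)$. Part (i), with $\theta^*=\theta_0$, thus gives the second assertion. ∎

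**Proposition 4.** *Let $\theta_0$ be $(B,n)$-regular, with $n\ge p$. Write $J_n=UAW'$, where $U'U=W'W=I_p$ and $A$ is diagonal with elements $A_1\ge\dots\ge A_p\ge0$. There are positive $c$ and $K$, depending only on $B$ and $p$, and a holomorphic map $\tau$ from the closed polydisc of radius $c$ about the origin into $\mathbb C^p$, such that:*

*(i) $\|\tau(s)-s\|\le K\|s\|^2$ and $\|s\|/2\le\|\tau(s)\|\le1/B$;*

*(ii) $\tau$ maps the real points onto a real set containing the ball of radius $1/K$ about the origin;*

*(iii) $H(s)=F_n(\theta_0+W\tau(s))-F_n(\theta_0)$ satisfies $\|\partial_kH(s)\|\le KA_k$ for $k=1,\dots,p$.*

*Proof.* Real orthogonal transformations preserve the norms of the vectors of minors. So we may take $W=I_p$ and $U=(I_p,0)'$. Start with $\tau(s)=s$. By regularity, the Jacobian $\partial H$ satisfies
$$\|\Lambda_k\partial H(s)\|\le KA_1\cdots A_k,\qquad k=1,\dots,p,\tag{C.1}$$
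on a polydisc of radius $c$.

We shall make fewer than $p$ changes of variables. Each is holomorphic, real at real points and bounded by $K$, and each fixes the origin with derivative $I_p$ there. By Cauchy's inequalities and the inverse function theorem, such a map has an inverse of the same kind on a smaller polydisc, of radius depending only on $c$, $K$ and $p$. By the chain rule, (C.1) persists with new constants.

Say that *stage $k$* has been reached if, for each $j<k$, the element $H_j$ depends only on $s_1,\dots,s_j$ and $\partial_jH_j\equiv A_j>0$. Stage 1 is vacuous.

At stage $k$, take $i,l\ge k$. The submatrix of $\partial H$ with rows $1,\dots,k-1,i$ and columns $1,\dots,k-1,l$ is triangular. Its determinant is $A_1\cdots A_{k-1}\partial_lH_i$. Also $\partial_lH_j=0$ for $j<k$. So (C.1) gives
$$\|\partial_lH\|\le KA_k,\qquad l\ge k.\tag{C.2}$$

If $k=p$ or $A_k=0$, stop. Otherwise replace $s_k$ by
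$$\tilde s_k=\{H_k(s)-H_k(s_1,\dots,s_{k-1},0,\dots,0)\}/A_k,$$
leaving the other coordinates unchanged. This function is bounded, by (C.2), and its differential at the origin is $ds_k$. In the new coordinates, $H_k$ is $A_k\tilde s_k$ plus a function of $s_1,\dots,s_{k-1}$. Thus stage $k+1$ has been reached.

The final coordinates satisfy the conditions of every stage reached, so (C.2) yields (iii). Let $\tau$ be the composition of the inverse changes of variables. After $c$ is reduced, (i) and (ii) follow from Cauchy's inequalities and the inverse function theorem. ∎

## Appendix D: Technical lemmas

Lemma 1 uses the terminology of Appendix A. Its first half is a version with parameters of Grauert–Hironaka division (see [4]). Its second half is a finiteness device used by Denef and van den Dries [2].

**Lemma 1.** *Let $\phi$ be a system and $g\in\mathbb R\{u,x,\theta\}$. Then, for some $m\ge0$,*
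$$g=\sum_{l=1}^rq_l\phi_l+\sum_{k=1}^mc_k\psi_k,\qquad q_l,\psi_k\in\mathbb R\{u,x,\theta\},\quad c_k\in\mathbb R\{u,x\}.$$
*For every $s\ne0$, the series $\sum_ks_k\psi_k(0,0,\cdot)$ is nonzero and has no exponent in $\mathcal E(\phi)$. If $\phi$ is empty, the $c_k$ are among the coefficients of $g$ in powers of $\theta$.*

*Proof.* Put $z=(u,x)$ and $\mathcal E=\mathcal E(\phi)$. For $h=\sum h_{\gamma\alpha}z^\gamma\theta^\alpha$, define the submultiplicative norm
$$\|h\|_*=\sum|h_{\gamma\alpha}|\,\delta^{|\gamma|}t^{\pi'\alpha}.$$
Let $\mu_l$ be the leading term of $\phi_l(0,\cdot)$, including its coefficient. By taking first $t$ and then $\delta$ small, we arrange that $\|g\|_*<\infty$ and $\|\phi_l-\mu_l\|_*\le\|\mu_l\|_*/2$ for all $l$.

Given $h$ of finite norm, allot each of its monomials to the first $\mu_l$ that divides it, if there is one. This gives $h=\sum_lp_l\mu_l+R_0$, where $R_0$ has no $\theta$-exponent in $\mathcal E$ and
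$$\sum_l\|p_l\|_*\|\mu_l\|_*+\|R_0\|_*=\|h\|_*.$$
Hence $\|h-\sum_lp_l\phi_l-R_0\|_*\le\|h\|_*/2$. Iterating from $h=g$ and summing geometric series, we obtain
$$g=\sum_lq_l\phi_l+R,\qquad R=\sum_{\alpha\notin\mathcal E}R_\alpha(z)\theta^\alpha.$$

Rings of convergent power series are Noetherian and local. So the ideal generated by the $R_\alpha$ is generated by finitely many $c_k=R_{\alpha_k}$, with distinct $\alpha_k\notin\mathcal E$. In $\mathbb R\{z,\theta\}$, the series $R$ belongs to $(c_1,\dots,c_m)+(\theta_1,\dots,\theta_p)^N$ for every $N$. By Krull's intersection theorem, $R=\sum_kc_k\psi_k$ for some convergent $\psi_k$.

Delete from $\psi_k$ all monomials with $\theta$-exponent in $\mathcal E\cup\{\alpha_1,\dots,\alpha_m\}$, and then add $\theta^{\alpha_k}$. This preserves convergence. Comparing coefficients of each $\theta^\alpha$ shows that it also preserves the identity $R=\sum_kc_k\psi_k$. The coefficient of $\theta^{\alpha_k}$ in $\sum_js_j\psi_j$ is now $s_k$, which completes the proof. ∎

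**Lemma 2.** *Let $H$ map the polydisc of radius $2\delta$ about $0\in\mathbb C^p$ holomorphically into $\mathbb C^n$. Suppose it is real at real points and $\|H\|\le b$. Then there is $T\ge0$ with $\operatorname{tr}T\le4^pb^2$ such that $\{v'H(\theta)\}^2\le v'Tv$ for all real $v$ and all real $\theta$ with $\|\theta\|\le\delta$.*

*Proof.* The Taylor coefficients satisfy $\|H_\alpha\|\le b(2\delta)^{-|\alpha|}$, and $\sum_\alpha2^{-|\alpha|}=2^p$. By the Cauchy–Schwarz inequality, $T=2^p\sum_\alpha(2\delta^2)^{|\alpha|}H_\alpha H_\alpha'$ has the required properties. ∎

**Lemma 3.** *Let the $v_i$ be as in Appendix B. For a finite set $\mathcal I$ and $\bar b=\sum_{i\in\mathcal I}b_i^2$,*
$$\log\det\Big(I+\sum_{i\in\mathcal I}b_i^2v_iv_i'\Big)\le K\{\log(2+\bar b)\}^{p+1}.$$

*Proof.* By Hadamard's inequality, the left side is at most $\sum_\alpha\log(1+K\bar b4^{-|\alpha|})$. At most $K\{\log(2+\bar b)\}^p$ terms have $2^{|\alpha|}\le2+\bar b$, and each is at most $K\log(2+\bar b)$. Every other term is at most $K2^{-|\alpha|}$. ∎

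The last lemma is a vector form of the Bernstein inequalities for analytic families (see Françoise and Yomdin [3]).

**Lemma 4.** *Let $G$ be as in Theorem A, and let $\theta^*\in\Theta$. Write $\|G\|_\rho$ for the maximum of $\|G\|$ on the closed polydisc of radius $\rho$ about $\theta^*$, and $C_\rho$ for the cube of its real points. For each sufficiently small $\rho$, uniformly in $n$, the $x_i$ and $a$:*

*(i) $\|G\|_{2\rho}\le K\max_{\theta\in C_\rho}\|G(\theta)\|$;*

*(ii) the measure of $\{\theta\in C_\rho:\|G\|_{2\rho}>B\|G(\theta)\|\}$ tends to zero as $B\to\infty$.*

*Proof.* Let $g_\alpha(x)$ and $G_\alpha$ be the Taylor coefficients at $\theta^*$. Apply Lemma 1 with the empty system at each point of $X\times\{\theta^*\}$, and take a finite cover of $X$. This gives a finite set $\mathcal A$ such that, for small $\rho$,
$$|g(x,\theta)|^2\le K\sum_{\alpha\in\mathcal A}g_\alpha(x)^2$$
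for all $x\in X$ and all $\theta$ in the polydisc of radius $3\rho$. Summing over the design and using Cauchy's inequalities,
$$\|G\|_{3\rho}^2\le K\sum_{\alpha\in\mathcal A}\|G_\alpha\|^2\le K\|G\|_{2\rho}^2.$$

The case $G\equiv0$ is trivial. Otherwise, normalize so that $\|G\|_{2\rho}=1$, the maximum being attained at $\theta^\circ$. Put $h(\theta)=\overline{G(\theta^\circ)}{}'G(\theta)$. Then $|h|\le\|G\|$, $\|h\|_{2\rho}=1$, and $|h|\le K$ on the open polydisc of radius $3\rho$.

By Montel's theorem, the holomorphic functions with the last two properties form a compact set $\mathcal H$ under locally uniform convergence. No member is identically zero, so each vanishes on a null subset of $C_\rho$. In particular $\max_{C_\rho}|h|$ has a positive minimum over $\mathcal H$, which gives (i).

If (ii) failed, there would be $\eta>0$ and $h_j\in\mathcal H$ with $|h_j|<1/j$ on subsets of $C_\rho$ of measure at least $\eta$. A limit point $h\in\mathcal H$ would satisfy $|h|\le t$ on a set of measure at least $\eta$, for every $t>0$. It would therefore vanish on a set of positive measure, a contradiction. ∎

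## References

[1] Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Adv. Neural Inf. Process. Syst.* **24**.

[2] Denef, J. and van den Dries, L. (1988). $p$-adic and real subanalytic sets. *Ann. of Math.* **128** 79–138.

[3] Françoise, J.-P. and Yomdin, Y. (1997). Bernstein inequalities and applications to analytic geometry and differential equations. *J. Funct. Anal.* **146** 185–205.

[4] Grauert, H. (1972). Über die Deformation isolierter Singularitäten analytischer Mengen. *Invent. Math.* **15** 171–198.

[5] Jacob, C. (2010). Conditional least squares estimation in nonstationary nonlinear stochastic regression models. *Ann. Statist.* **38** 566–597.

[6] Jennrich, R.I. (1969). Asymptotic properties of non-linear least squares estimators. *Ann. Math. Statist.* **40** 633–643.

[7] Kahane, J.-P. (1985). Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* **9** 105–150.

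[8] Lai, T.L. (1994). Asymptotic properties of nonlinear least squares estimates in stochastic regression models. *Ann. Statist.* **22** 1917–1930.

[9] Lai, T.L., Robbins, H. and Wei, C.Z. (1978). Strong consistency of least squares estimates in multiple regression. *Proc. Natl. Acad. Sci. USA* **75** 3034–3036.

[10] Lai, T.L. and Wei, C.Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

[11] Langberg, M. and Schulman, L.J. (2010). Universal $\varepsilon$-approximators for integrals. In *Proc. 21st ACM–SIAM Symp. Discrete Algorithms* 598–607.

[12] Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22** 1679–1706.

[13] Pollard, D. and Radchenko, P. (2006). Nonlinear least-squares estimation. *J. Multivariate Anal.* **97** 548–562.

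[14] Pronzato, L. (2009). Asymptotic properties of nonlinear estimates in stochastic models with finite design space. *Statist. Probab. Lett.* **79** 2307–2313.

[15] Robinson, P.M. (2012). Inference on power law spatial trends. *Bernoulli* **18** 644–677.

[16] Skouras, K. (2000). Strong consistency in nonlinear stochastic regression models. *Ann. Statist.* **28** 871–879.

[17] Strassen, V. (1964). An invariance principle for the law of the iterated logarithm. *Z. Wahrsch. Verw. Gebiete* **3** 211–226.

[18] van de Geer, S. (1990). Estimating a regression function. *Ann. Statist.* **18** 907–924.

[19] Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory*. Cambridge: Cambridge Univ. Press.

[20] Wu, C.F. (1981). Asymptotic theory of nonlinear least squares estimation. *Ann. Statist.* **9** 501–513.
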